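# Finite-temperature local sequence alignment: freezing transition and exact free-energy distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study local alignment of two random sequences of length $L$ at positive temperature, with fixed affine gap costs. We prove that an explicit line divides the logarithmic phase into an annealed and a frozen part. In the annealed part the partition function is self-averaging. In the frozen part, which borders the linear phase, it converges after division by $L^{2/\kappa}$ to a one-sided stable law of index $\kappa\in(0,1)$. The free energy is therefore log-stable, and not Gumbel as simulations had suggested. The Gibbs measure condenses on islands with Poisson–Dirichlet weights. The limit law holds up to the boundary of the linear phase, under two elementary conditions on the score matrix and the temperature.

## I. Introduction

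Local alignment compares two biological sequences by searching for similar segments. The Smith–Waterman algorithm [1] returns the best alignment. Replacing the maximum by a Boltzmann sum gives a finite-temperature version [2,3], which is a directed polymer with two free ends. To judge whether an observed free energy is significant, one needs its distribution for unrelated sequences.

At $T=0$, Arratia and Waterman [4] proved that the score grows either linearly or logarithmically with $L$. Dembo, Karlin and Zeitouni [5] obtained the Gumbel law for alignments without gaps. Siegmund and Yakir [6] derived $p$-values for a bounded number of gaps or a large opening cost. For fixed gap costs, Grossmann and Yakir [7] and Chan [8] identified the exponential rate of the tail as the root of a moment equation.

Less is known at $T>0$. Yu and Hwa [9] found a conservation condition under which the tail exponent should be explicit; see also [10]. Eddy [11] conjectured an exponential tail for the related Forward score. Wolfsheimer, Melchert and Hartmann [12] computed a phase diagram with two phases for blosum62. From rare-event simulations they concluded that the free energy in the logarithmic phase follows a Gumbel law with a finite-size correction. I know of no earlier limit theorem for this free energy.

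This article adds an exact second line to that phase diagram and determines the limit law between the two lines. The behavior is that of the random energy model [13,14]. The difficulty is that alignments share letters, and that exponentially many of them contribute to each island.

Section II defines the model and a tilted ensemble. Section III states and proves the results, and Sec. IV summarizes them.

## II. Partition function and tilted ensemble

Let $a,b$ be independent sequences of i.i.d. letters with law $p>0$ on a finite alphabet. Fix a symmetric score matrix $\sigma$, gap costs $\alpha\ge\beta>0$ and a temperature $T>0$. Put
$$\eta(x,y)=e^{\sigma(x,y)/T},\qquad g(0)=1,\qquad g(l)=e^{-(\alpha+\beta(l-1))/T}\quad(l\ge1).$$
The constants $c,C>0$ depend on these data and may change from line to line.

A *path* $\pi$ is a sequence of lattice points that increases strictly in both coordinates. A step from $(i-l,j-l')$ to $(i,j)$ has weight $g(l-1)g(l'-1)\eta(a_i,b_j)$, and $w(\pi)$ is the product of the step weights. Let $G(y,z)$ be the total weight of paths from $y$ to $z$, with $G(y,y)=1$. We also write $G(u,v)$, where $u,v$ are the two words used. The *length* of $z$ is $|z|=z_1+z_2$.

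An *alignment* is a path whose first point is also scored. The partition function of [12] and the free energy are
$$Z_L=1+\sum_{y,z\in[1,L]^2}\eta(a_{y_1},b_{y_2})\,G(y,z),\qquad F_L=T\log Z_L .$$

We have $G(y,z)\ge G(y,y')G(y',z)$, with independent factors. Hence the limits
$$\gamma=\lim_n \tfrac1n E\log G(0,(n,n)),\qquad \Lambda(\theta)=\lim_n\tfrac1n\log E\,G(0,(n,n))^\theta$$
exist for $\theta\ge0$. Concatenating $z$ with its mirror image gives
$$E\log G(0,z)\le\gamma|z|/2,\qquad E\,G(0,z)^\theta\le e^{\Lambda(\theta)|z|/2}.\tag{1}$$
Changing one letter changes $\log G$ by at most $C$. The bounded differences inequality therefore gives $\theta\gamma\le\Lambda(\theta)\le\theta\gamma+C\theta^2$. Also, $\gamma$ is continuous and nonincreasing in $\alpha$. The logarithmic phase is $\{\gamma<0\}$, and its boundary is the line $\alpha_c(T)$ of [12].

Let $\bar\eta=E\eta(a_1,b_1)$ and $\bar g=\sum_l g(l)$. The series $\sum_z s^{|z|}EG(0,z)$ is geometric with ratio $\bar\eta\,(\sum_l g(l)s^{l+1})^2$. By (1), its radius of convergence is $e^{-\Lambda(1)/2}$. Thus $\Lambda(1)$ has the sign of $\bar\eta\bar g^2-1$. It vanishes on the line
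$$\alpha_f(T)=-T\log\big[(\bar\eta^{-1/2}-1)(1-e^{-\beta/T})\big],\tag{2}$$
where $\alpha_f=\infty$ if $\bar\eta\ge1$. This is the conservation condition of [9].

We call $\{\gamma<0,\ \alpha<\alpha_f(T)\}$ the *frozen phase*. There the convex function $\Lambda$ has a unique root $\kappa\in(0,1)$ and is negative on $(0,\kappa)$. In particular, $EG(0,z)^\kappa\le1$ for every $z$.

A *marked word* $\omega=c_1\dots c_n$ is a path from the origin together with its letters $a(\omega),b(\omega)$. Each step $c_i$ is a pair of nonempty words whose last letters are aligned. The points $z_0,\dots,z_n$ of the path are called *marked*, and $|\omega|=|z_n|$. Let $P(\omega)$ be the probability of the letters, and put
$$G(\omega)=G(a(\omega),b(\omega)),\qquad S(\omega)=\log G(\omega),\qquad q(\omega)=P(\omega)w(\omega)G(\omega)^{\kappa-1}.$$
Summing $q$ over the paths on fixed letters gives $P\,G^\kappa$. Sums against $q$ will be called *masses*. Concatenation obeys
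$$q(\omega\omega')=q(\omega)q(\omega')e^{-(1-\kappa)D(\omega,\omega')},\qquad D(\omega,\omega')=S(\omega\omega')-S(\omega)-S(\omega')\ge0.\tag{3}$$
Using $q(c)\le P(c)w(c)^\kappa$ for a single step, and $\Lambda(\kappa/2)<0$, we get
$$\sum_{n\text{ steps}}q(\omega)e^{c|\omega|}\le C^n,\qquad \sum_{S(\omega)\le s,\ |\omega|\ge m}q(\omega)\le Ce^{\kappa s/2-cm}.\tag{4}$$

## III. Results

We use two hypotheses.

**(H1)** There are letters $x,x'$ with $\sigma(x,x')<\min\{\sigma(x,x),\sigma(x',x')\}$.

**(H2)** Some coupling of $p$ with itself, with mutual information $J$ in nats, has mean score larger than $TJ/2$.

Neither involves the gap costs. The matrix blosum62 satisfies (H1). Its diagonal entries are at least $4$ and $\log20<3$, so the diagonal coupling gives (H2) for $T\le8/3$, for any $p$. For a half-bit log-odds matrix before rounding, the target frequencies give (H2) for $T<4/\log2\approx5.77$. That range contains all temperatures simulated in [12].

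**Theorem 1 (phase diagram).**

1. If $\gamma>0$, then $F_L/L\to T\gamma$ in probability.
2. If $\alpha>\alpha_f(T)$, then $Z_L/L^2\to\bar\eta/(1-\bar\eta\bar g^2)$ in $L^1$. The number of pairs in a sampled alignment converges to a geometric law with ratio $\bar\eta\bar g^2$.
3. If (H2) holds and $\alpha=\alpha_f(T)$, then $\gamma<0$. So the lines $\alpha_c$ and $\alpha_f$ do not touch.

**Theorem 2 (frozen phase).** Assume (H1) and (H2), and put $\lambda=\kappa/T$. At every point of the frozen phase there is $K\in(0,\infty)$ such that the following hold as $L\to\infty$.

1. $L^{-2/\kappa}Z_L$ converges in law to the stable variable with Laplace transform $\exp[-K\Gamma(1-\kappa)s^\kappa]$.
2. Divide $[1,L]^2$ into boxes $B$ of side $\ell=\lceil(\log L)^2\rceil$, and let $Z_B$ be the weight of the nonempty alignments inside $B$. The ranked ratios $Z_B/Z_L$ converge to the Poisson–Dirichlet law $\mathrm{PD}(\kappa,0)$.
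3. With probability tending to one, a sampled alignment has between $c\log L$ and $C\log L$ pairs. Two alignments sampled independently for the same sequences share a pair with probability tending to $1-\lambda T$.

If $\mathcal G$ is an independent standard Gumbel variable, part 1 is equivalent to
$$P\Big(F_L+T\mathcal G-\frac2\lambda\log L\le y\Big)\to\exp\big[-K\Gamma(1-\kappa)e^{-\lambda y}\big].$$
So the Gumbel law holds for $F_L+T\mathcal G$. The limit of the centered $F_L$ itself has right tail $Ke^{-\lambda y}$ and variance $\frac{\pi^2}{6}(\lambda^{-2}-T^2)$. Its skewness exceeds the Gumbel value by the factor $(1-\kappa^3)/(1-\kappa^2)^{3/2}>1$.

### A. Phase diagram

*Proof of Theorem 1.* Part 1 follows as in [4] from (1), bounded differences, and a union bound over the $L^4$ pairs of endpoints.

In part 2, the alignments with $n$ pairs starting at a given point have expected weight $\bar\eta(\bar\eta\bar g^2)^{n-1}$, which is summable. Truncate their length at a constant. The remainder is small in $L^1$, and the truncated sum has variance $O(L^3)$. This proves both claims.

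Part 3 follows from Lemma 1 below with $\kappa=1$, because $\|\mathsf K_z\|\ge EG(0,z)^{1/2}\ge\exp(\frac12E\log G(0,z))$. ∎

### B. Geometric properties

We first show that two disjoint alignments are rarely both heavy, even if they share letters. Let $\mathsf K_z$ be the operator with kernel $G(u,v)^{\kappa/2}$ between the $L^2(p)$ spaces of words of lengths $z_1$ and $z_2$. Its Hilbert–Schmidt norm is at most one.

**Lemma 1.** Assume (H2), and let $\kappa\in(0,1]$ satisfy $\Lambda(\kappa)=0$. Then $\|\mathsf K_z\|\le Ce^{-c|z|}$.

The proof is an entropic version of the insertion idea in Kesten's pattern theorem [15].

*Proof.* Suppose the bound fails.

*Step 1: a finite-size criterion.* Cut each path successively at the first point where the current piece has length at least $n$. The power $\kappa/2$ is subadditive, and operator norms multiply under tensor products. The norms of all possible complete pieces sum to at most
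$$C\sum_{|y|<n}\|\mathsf K_y\|e^{-c(n-|y|)}.$$
If this were below one, exponential decay would follow. So for every large $n$ there is $z$ with $n/2\le|z|<n$ and $\|\mathsf K_z\|\ge n^{-3}$.

For small $\delta$, paths with fewer than $\delta n$ steps have total weight at most $e^{-cn}$. Let $G^\circ$ be the weight of the other paths. The corresponding operator has norm at least $n^{-3}/2$.

*Step 2: an entropy functional.* Let $R$ be a law on pairs of words of fixed lengths. Let $I_a,I_b$ be the relative entropies of its marginals with respect to $p$, and let $J$ be its mutual information. With $H$ denoting Shannon entropy, put
$$\begin{aligned}\Psi_\rho(R)&=\kappa E_R\log G-I_a-I_b-\rho J\\&=E_R[\kappa\log G+\log p(a)p(b)]+(1-\rho)\big(H(a)+H(b)\big)+\rho H(a,b).\end{aligned}$$
Gibbs' inequality gives $\Psi_1\le0$. By (H2), $\Psi_{\kappa/2}$ is positive for some law on single letters. So the least $\rho$ for which $\Psi_\rho\le0$ for all laws lies in $(\kappa/2,1]$. From now on $\rho$ is this value, and $\Delta=\min(\rho,2\rho-\kappa)>0$.

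Let $f_1,f_2\ge0$ be unit vectors attaining the norm in Step 1, and let $R_0\propto p(a)p(b)f_1(a)f_2(b)(G^\circ)^{\kappa/2}$. Write $\Psi^\circ$ for the functional with $G^\circ$ in place of $G$. Since $E_{R_0}\log f_1^2\le I_a$ and $E_{R_0}\log f_2^2\le I_b$, we have $\Psi_2^\circ(R_0)\ge-7\log n$. Together with $\Psi_1^\circ\le0$, this gives
$$J(R_0)\le7\log n,\qquad\Psi^\circ_\rho(R_0)\ge-7\log n.$$

Fix a large $M$, and then $\rho'<\rho$ with $(\rho-\rho')M\le\Delta/4$. Some $R'$ has $\Psi_{\rho'}(R')>0\ge\Psi_\rho(R')$, so $J(R')>0$. Let $R_1$ be the concatenation of $\lceil M\log n/J(R')\rceil$ independent copies of $R'$. Then $\Psi_\rho(R_1)\ge-(\Delta/4)\log n-O(1)$.

*Step 3: insertion.* Fix $k$. Draw $(a,b)$ from $R_0$, a path from the Gibbs measure of $G^\circ$, and a uniform $k$-subset $\mathbf z$ of its matches. At these points insert independent pairs $(u_i,v_i)$ of law $R_1$. Let $(a^*,b^*)$ be the result, with law $R^*$. Error terms below may depend on $k$.

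Given $(a,b)$, the probability of $\mathbf z$ is at most $O(n^{-k})\prod G(\text{pieces})/G^\circ$, where the pieces lie between the points of $\mathbf z$. Put $\mathcal D=H(\mathbf z|a,b)-k\log n$. Then $-O(1)\le\mathcal D\le k\log n$, and
$$E\log G(a^*,b^*)\ge E\log G^\circ+kE\log G(u_1,v_1)-\mathcal D-O(1).$$
The columns of $\mathbf z$ have entropy at most $k\log n$, and at least $k\log n-O(1)$ given $a$. They therefore carry $O(1)$ information about $a$. Conditioning on them gives
$$H(a^*)\ge H(a)+kH(u_1)-O(1),$$
and likewise for $b^*$. Moreover,
$$H(a^*,b^*)=H(a,b)+kH(u_1,v_1)+k\log n+\mathcal D-H(\mathbf z|a^*,b^*).$$
Since $\rho k\log n+(\rho-\kappa)\mathcal D\ge k\Delta\log n-O(1)$, these relations yield
$$\Psi_\rho(R^*)\ge\big(\tfrac34k\Delta-7\big)\log n-H(\mathbf z|a^*,b^*)-O(1).\tag{5}$$

*Step 4: locating the insertions.* Let $\mathcal U$ be the set of segments, of the same length as $u_1$, that can occur when $u_1,\dots,u_k$ are inserted anywhere in $a$. Then $|\mathcal U|\le n^2$ for large $n$. Put $m_a(u)=P(u\in\mathcal U)$, and define $m_b$ likewise. Call $(u,v)$ *special* if
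$$R_1(u,v)\ge n^{M/2}R_1(u)R_1(v),\qquad m_a(u)\le n^3R_1(u),\qquad m_b(v)\le n^3R_1(v).$$
By the law of large numbers and Markov's inequality, all inserted pairs are special with probability $1-o(1)$. The sum of $m_a(u)m_b(v)$ over special pairs is at most $n^{6-M/2}$.

Consider the event that a member of $\mathcal U$ forms a special pair with a segment of $b$. If $(a,u_1,\dots,u_k)$ and $b$ were independent, its probability would be at most $n^{6-M/2}$. Their mutual information is at most $7\log n$. By data processing, the actual probability is at most $C/M$. The same holds with the sequences exchanged.

Outside these events, both segments of every special pair in $(a^*,b^*)$ overlap inserted letters. This leaves $O(\log^2n)$ candidate positions. Hence
$$H(\mathbf z|a^*,b^*)\le k\,(C/M+o(1))\log n,$$
with $C$ absolute. Choose $M$ with $C/M\le\Delta/4$, and $k>14/\Delta$. Then (5) is positive for large $n$, contradicting the definition of $\rho$. ∎

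From now on we work in the frozen phase and assume (H1) and (H2). Let $V(y,y';z,z')$ be the total weight $w(\pi)w(\pi')$ of pairs of paths $\pi:y\to y'$ and $\pi':z\to z'$ with no common point outside $\{y,y',z,z'\}$.

**Lemma 2.** $E\,V(y,y';z,z')^{\kappa/2}\le Ce^{-c(|y'-y|+|z'-z|)}$.

*Proof.* We use fractional-moment coarse graining, as in [16]. We may assume that $n=|y'-y|\ge|z'-z|$ and that $n$ is large. Fix a large $m$, and cut $\pi$ as in Step 1 with threshold $m$. There are at most $e^{\epsilon_mn}$ ways to choose $O(n/m)$ cut points, where $\epsilon_m\to0$. We split $V$ into three classes.

(a) *Steps of $\pi$ longer than $m$ have total length at least $n/4$.* Sum over their endpoints. The $\kappa$-th moment of the weight of such paths is at most $e^{\epsilon_mn}C^{n/m}e^{-\kappa\beta n/4T}$. Apply Cauchy–Schwarz and $EG(z,z')^\kappa\le1$.

Outside (a), at least $n/5m$ pieces have length in $[m,2m]$. Call such a piece *near* if its open rectangle contains a point of $\pi'$, and *far* otherwise.

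(b) *At least $n/10m$ pieces are near.* Select $k=\lfloor n/10m\rfloor-2$ of them whose open rectangles miss $z,z'$. For any $s$ of these, replace each by the two-step path through a point of $\pi'$. This changes the weight by a factor at least $C_m^{-s}$. The new common points identify the replaced pieces, so an image has at most $C_m^s$ preimages. Summing over all subsets shows that this class has weight at most
$$(1+C_m^{-2})^{-k}\,G(y,y')G(z,z').$$
Apply Cauchy–Schwarz again.

(c) *At least $n/10m$ pieces are far.* Join two far pieces if $\pi'$ has a point in the open column interval of one and the open row interval of the other. Since $\pi'$ is monotone, this graph has at most twice as many edges as vertices. It therefore has an independent set $\mathcal B$ of size at least $n/50m$.

Let $\mathcal I$ and $\mathcal J$ be the unions of the open column and row intervals of $\mathcal B$. Then $\pi'$ avoids $\mathcal I\times\mathcal J$. Cut $\pi'$ into at most $2|\mathcal B|+2$ parts, each having either no match in the columns $\mathcal I$ or no match in the rows $\mathcal J$.

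Fix $\mathcal B$, all cut points and the types of the parts. Condition on all letters except $a_{\mathcal I}$ and $b_{\mathcal J}$. The weight of the admissible $\pi'$, raised to the power $\kappa/2$, factorizes as $f_1(a_{\mathcal I})f_2(b_{\mathcal J})$. By Lemma 1, its integral against the kernels of the pieces in $\mathcal B$ is at most
$$(Ce^{-cm})^{|\mathcal B|}\|f_1\|_2\|f_2\|_2.$$
Integrate the remaining letters by Cauchy–Schwarz and $EG^\kappa\le1$. The resulting bound $(Ce^{-cm})^{n/50m}$ beats the $e^{\epsilon_mn}$ choices when $m$ is large. ∎

We will combine Lemma 2 with Jensen's inequality. For fixed letters and endpoints, and any $X\ge0$,
$$\sum_\omega w(\omega)G^{\kappa-1}\big(X(\omega)/G\big)^{\kappa/2}\le\Big(\sum_\omega w(\omega)X(\omega)\Big)^{\kappa/2}.\tag{6}$$
If $X(\omega)$ is the weight of paths with given endpoints that avoid $\omega$, the sum on the right is at most $V$. The same inequality holds for paths through a prescribed point, with $G$ replaced by the product of the two partition functions.

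### C. Energetic properties

Call a run of at least two consecutive steps a *window*, and define
$$\Phi(c_1\dots c_n)=S(c_1\dots c_n)+S(c_2\dots c_{n-1})-S(c_1\dots c_{n-1})-S(c_2\dots c_n).$$
By telescoping, $S(\omega)$ is the sum of $S(c_i)$ over the steps plus the sum of $\Phi$ over all windows. Thus $D(\omega,\omega')$ is the sum of $\Phi$ over the windows crossing the junction.

**Lemma 3.** Summing over words with prescribed numbers of steps, possibly zero, that total $n\ge2$,
$$\sum q(\omega_1)q(\omega_2)q(\omega_3)\,|\Phi(\omega_1\omega_2\omega_3)|\le Ce^{-cn}.$$

*Proof.* By (3), splitting off $c_1$ and $c_n$ only increases the weights. Let $\Pi$ be the product of $G$ over the remaining words. We have $\Phi=\log(X/X')$, where
$$X=G(z_0,z_n)G(z_1,z_{n-1}),\qquad X'=G(z_0,z_{n-1})G(z_1,z_n).$$
Both are at least $w(c_1)w(c_n)\Pi^2$. Exchanging tails at the first common point matches the intersecting pairs of paths in $X$ with those in $X'$. So $|X-X'|\le V_1+V_2$, a sum of two quantities covered by Lemma 2, and
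$$|\Phi|\le\frac2\kappa\Big(\frac{V_1+V_2}{w(c_1)w(c_n)\Pi^2}\Big)^{\kappa/2}.$$
Summing over marked paths with fixed letters and cut points cancels $\Pi^{-\kappa}$. For the two end steps use $q(c)\le P(c)w(c)^\kappa$. There remain polynomially many choices of cut points, each contributing at most $Ce^{-c|z_n|}$, and $|z_n|\ge2n$. ∎

Let $m_n$ be the mass of all words with $n$ steps.

**Lemma 4.** We have $1\le m_n\le C$. For all $\omega',\omega''$ and $t$,
$$\sum_\omega q(\omega'\omega\omega'')\,\mathbf 1\{|S(\omega'\omega\omega'')-t|\le1\}\le Cq(\omega')q(\omega'').\tag{7}$$

*Proof.* The sequence $m_n$ is submultiplicative. If some $m_n<1$, then $\sum_\omega q(\omega)e^{\epsilon|\omega|}<\infty$ for small $\epsilon$, contradicting $\Lambda(\kappa)=0$. By (1) and (4), $m_n\le Cn^2$.

Suppose $m_n=\max_{k\le n}m_k$. Lemma 3 gives $\sum q(\omega)q(\omega')D(\omega,\omega')\le Cm_n^2$, summed over pairs of $n$-step words. By (3) and Jensen's inequality, $m_{2n}\ge cm_n^2$. If the running maximum ever exceeded $1/c$, iteration would give exponential growth. Hence $m_n\le C$.

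Let $U$ be the supremum over $t$ of the mass of words with at most $N$ steps and $|S-t|\le1$. Restricted to $\omega$ with at most $N$ steps, the left side of (7) is at most $CUq(\omega')q(\omega'')$. Indeed, adding $\omega',\omega''$ raises $S$ by $S(\omega')+S(\omega'')+d$ with $d\ge0$, at a cost $e^{-(1-\kappa)d}$, and we may sum over unit intervals of $d$. It remains to bound $U$ independently of $N$.

Choose $t$ with mass at least $U/2$. Let $\mathcal W$ consist of those words counted at $t$ that have no proper prefix counted at $t$. Every counted word is a member of $\mathcal W$ followed by a word with $S\le2$. By (4), $U\le Cq(\mathcal W)$.

Extend each $\omega\in\mathcal W$ in all ways to $2N$ steps. The resulting words are distinct, and the pairs have product mass between $q(\mathcal W)$ and $Cq(\mathcal W)$. Lemma 3 and the preceding bound give
$$\sum q(\omega)q(\omega')D(\omega,\omega')\le CU\le Cq(\mathcal W).$$
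Jensen's inequality now gives $m_{2N}\ge cq(\mathcal W)$. So $U\le C$. ∎

**The stationary ensemble.** We use a construction of Patterson–Sullivan type; compare [17]. Normalize $q$ on words with between $N$ and $2N$ steps. As $N\to\infty$, take limit points $\mu_+$ and $\mu_-$ of the laws seen from the first and last step. Tightness follows from Lemma 4.

By Lemma 3, $D$ is approximated in mean by finitely many windows, uniformly in $N$. So (3) passes to the limit:
$$\mu_+(\omega\,d\zeta)=q(\omega)e^{-(1-\kappa)D(\omega,\zeta)}\mu_+(d\zeta),$$
and similarly for $\mu_-$. Here $\zeta$ is an infinite future, and $\xi$ will denote an infinite past. Define the probability measure
$$Q=c_0\,e^{-(1-\kappa)D(\xi,\zeta)}\mu_-(d\xi)\mu_+(d\zeta).$$
Let $D(\xi,\omega,\zeta)\ge0$ be the sum of $\Phi$ over the windows crossing either junction. Then
$$Q(d\xi,\omega,d\zeta)=c_0\,e^{-(1-\kappa)D(\xi,\omega,\zeta)}\mu_-(d\xi)\,q(\omega)\,\mu_+(d\zeta),\tag{8}$$
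wherever the origin is placed in $\omega$.

Thus $Q$ is invariant under the shift $\vartheta$, and it is symmetric in the two sequences. It is ergodic: an invariant function depends only on the past and only on the future, and $Q$ is equivalent to a product measure. Finally, $D(\xi,\omega,\zeta)$ has bounded integral under $\mu_-\otimes q\otimes\mu_+$ for each fixed number of steps. By (8), events for $n$-step words whose $Q$-probability tends to zero also have mass tending to zero.

The next lemma excludes the periodic corrections that occur at $T=0$ for integer scores.

**Lemma 5.** There is no $h>0$ such that $D(\xi,\zeta)\equiv A(\xi)+B(\zeta)\pmod h$ almost everywhere, for some functions $A,B$.

*Proof.* Suppose there is. Adding or changing finitely many steps preserves null sets, so the congruence survives these operations.

Fix typical $\xi,\zeta$; constants may now depend on them. Insert two steps $(x^{l_1},x)$ and $(x^{l_2},x)$ at the junction. This puts a run of $l=l_1+l_2$ letters $x$ into $a$. Let $Y_l$ be the resulting partition function divided by those of the two flanks, in the limit of long flanks. Let $\langle\cdot\rangle_l$ be a subsequential limit of the Gibbs averages. The estimates below are uniform in the flank length. The congruence gives
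$$r_{l-1}/r_l\in e^{h\mathbb Z},\qquad\text{where }r_l=Y_{l-1}/Y_l.$$

*Step 1: a path matches many letters of the run, and does so nearby.* Consider the system without insertion, and paths from $z_{-i}$ to $z_j$ that visit no marked point in between except possibly $z_0$. By (6), Lemma 2 and Borel–Cantelli, their weight is at most $Ce^{-c(i+j)}G(z_{-i},z_0)G(z_0,z_j)$.

With the insertion, let $N$ be the number of matches in the run. Let $z_{-i}$ and $z_j$, with $i,j\ge1$, be the nearest marked points visited on either side, and put $R=i+j$. Deleting the matches that use inserted letters gives a path of the preceding kind. There are at most $CR^2\binom lN\binom{CR}N$ ways to restore them. So the contribution to $Y_l$ with given $R,N$ is at most
$$Ce^{-\beta l/T}e^{-cR}C^N\binom lN.$$
Conversely, match $k$ letters of the run to the first $k$ rows after $z_0$, and rejoin the marked path at $z_{k+1}$. This gives $Y_l\ge e^{-\beta l/T}C^{-k}\binom lk$. Take $k$ to be a small multiple of $l$. It follows that $Y_l\le C^l$, and that
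$$N\ge cl,\qquad R\le Cl\tag{9}$$
with Gibbs probability tending to one.

*Step 2: lengthening the run has no effect.* Given $N$, the lengths $d_1,\dots,d_{N-1}$ of the gaps inside the run are exchangeable. Let $\bar\psi$ be the average of the bounded variables $\mathbf 1\{d_i\ge1\}g(d_i-1)/g(d_i)$. Shortening one gap, or two different gaps, gives
$$\langle\bar\psi\rangle_l=r_l+o(1),\qquad\langle\bar\psi^2\rangle_l=r_lr_{l-1}+o(1).$$
So the variance of $\bar\psi$ is $r_l(r_{l-1}-r_l)+o(1)$.

Since $Y_l\le C^l$, we have $r_l\ge c$ infinitely often. For large $l$ with $r_l\ge c$, nonnegativity of the variance and the lattice condition force $r_{l-1}\ge r_l$. Hence $r_l$ is eventually nonincreasing and bounded below, and so equals a constant $r$. Consequently $\bar\psi\to r$ in Gibbs probability.

Now change at most two letters of $b$ in one flank. The Gibbs measure changes by a bounded density. So the modified $r_l$ also tends to $r$, uniformly in the changes. By the congruence, its ratio to $r_l$ lies in $e^{h\mathbb Z}$. The ratio therefore equals one for $l>l_0$, with $l_0$ independent of the changes.

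Let $\psi_{j,y}$ be the factor by which the weight of a path changes when $b_j$ is replaced by $y$. Put $f_j=\psi_{j,x}-\psi_{j,x'}$. We have shown that $\langle f_j\rangle_l$ and $\langle f_jf_{j'}\rangle_l$ do not depend on $l\ge l_0$, for distinct rows $j,j'$ in the same flank.

*Step 3: the contradiction.* At length $l_0$, the quantity $\log\langle\psi_{j,y}\rangle$ is the change in $S(c)$ for the step $c$ containing row $j$, plus the change in $\Phi$ over the windows containing $c$. Changing two letters changes $q$ by a bounded factor. So Lemma 3 makes long windows negligible on average over rows.

Thus $\langle f_j\rangle_{l_0}$ is approximated on average by a bounded function of the nearby steps. The covariance of $f_j$ and $f_{j'}$ involves only windows containing both rows, so it vanishes on average.

Divide the rows within distance $Cl$ of the junction, in each flank, into intervals of length $\epsilon l$. By the ergodic theorem, the average of $f_j$ over each interval converges in Gibbs probability to one constant $f_*$. We pass here to a subsequence of $l$ along which this holds for almost all flanks. The constant does not depend on the inserted letter. By Step 2, the same convergence holds under $\langle\cdot\rangle_l$.

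Between the first and last match of the run, $f_j=0$ on unmatched rows, and $f_j\ge c$ on matched rows by (H1). For small $\epsilon$, (9) gives an interval in this range with a positive fraction of matched rows. Hence $f_*>0$. Repeating the argument with a run of $x'$ gives $f_*<0$. ∎

We can now prove a renewal theorem. It plays the role of Kesten's theorem for products of random matrices [18].

**Lemma 6.** Let $\phi(\omega',\omega'',s)$ be bounded, continuous in $s$, and zero for $|s|>M$. Then
$$\sum_\omega q(\omega)\,\phi\big(\text{first $k$ steps of }\omega,\ \text{last $k$ steps of }\omega,\ S(\omega)-t\big)$$
converges as $t\to\infty$.

*Proof.* Put $X=S(c_1)+D(c_1,c_2c_3\dots)$, and let $S_n$ be its Birkhoff sums. Then $S_n=S(\omega)+D(\omega,\zeta)$, where $\omega=c_1\dots c_n$ and $\zeta=c_{n+1}c_{n+2}\dots$. From (4), (7) and (8), summing over unit intervals of $D$, we get
$$\sum_{n\ge1}Q(S_n\le s)<\infty\ \text{ for every } s,\qquad\sup_t\sum_{n\in\mathbb Z}Q(|S_n-t|\le1)<\infty.\tag{10}$$

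Use (8) to write the sum in the lemma as a sum over $n$ of $Q$-expectations. This introduces the factor $e^{(1-\kappa)D(\xi,\omega,\zeta)}$ and the shift $D(\omega,\zeta)$. By Lemma 3 and (7), both defects are tight, and long windows contribute arbitrarily little, uniformly in $t$. Cut off the defects, discard long windows, and keep finitely many values of the steps near the junctions. By (10), the remaining function of $S_n-t$ may be approximated by convolutions. It is therefore enough to prove convergence of
$$\sum_{n\in\mathbb Z}\iint f(\omega,s)\,f'(\vartheta^n\omega,s+S_n-t)\,dQ\,ds.\tag{11}$$
Here $\omega$ is two-sided, and $f,f'$ are bounded, compactly supported in $s$, and depend on finitely many steps.

We use the Hopf argument of Babillot and Coudène [19]. By (10), the map $(\omega,s)\mapsto(\vartheta\omega,s+X)$ has a fundamental domain, formed by the last point of each orbit in $\{s\le0\}$. Let $\mathcal H$ be the space of invariant functions that are square integrable on this domain. Translation of $s$ by $-t$ is a unitary group $U_t$ on $\mathcal H$. By (10), the orbit sums $\bar f$ belong to $\mathcal H$. They span a dense subspace, and (11) equals $\langle\bar f,U_t\bar f'\rangle$.

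Let $\mathcal H_+$ consist of the functions of $(\zeta,s)$. Let $\mathcal H_-$ consist of the functions of $(\xi,s-D(\xi,\zeta))$. Both are closed and invariant under $U_t$.

As $t\to+\infty$, the terms of $U_t\bar f$ with $n$ below any fixed bound vanish in $L^1$ on bounded $s$-intervals. The other terms do not depend on $\xi$. So every weak limit lies in $\mathcal H_+$.

In the coordinate $s-D(\xi,\zeta)$, the increment $X$ becomes $S(c_1)+D(\xi,c_1)$, which involves no later step. The same argument shows that weak limits as $t\to-\infty$ lie in $\mathcal H_-$. Taking adjoints, $U_t\to0$ weakly on $\mathcal H_+^\perp+\mathcal H_-^\perp$ as $t\to+\infty$. This space is dense in $(\mathcal H_+\cap\mathcal H_-)^\perp$.

Finally, take an element of $\mathcal H_+\cap\mathcal H_-$ and mollify it in $s$. It satisfies
$$f_+(\zeta,s)=f_-(\xi,s-D(\xi,\zeta))$$
for almost every $(\xi,\zeta)$ and all $s$. Fix a typical $\xi_0$. If $f_-(\xi_0,\cdot)$ is not constant, its periods lie in some $h\mathbb Z$. Then $D(\xi,\zeta)-D(\xi_0,\zeta)$ is almost surely independent of $\zeta$ modulo $h$, contradicting Lemma 5. So $U_t$ is the identity on $\mathcal H_+\cap\mathcal H_-$, and (11) converges. ∎

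One more estimate controls islands that share letters of one sequence. It replaces the entropy condition assumed in [5].

Let $W(u,v)=G(ux,vy)/\eta(x,y)$. This is the partition function with end gaps allowed, and it does not depend on $x,y$. Splitting at a column shows that
$$r(u)=C_1\sum_vp(v)W(u,v)^\kappa$$
is submultiplicative for large $C_1$. Define $\iota(u)=\log\max r(u')$, with the maximum over all segments $u'$ of $u$, including the empty one. Then $\iota$ is subadditive and $0\le\iota(u)\le C(|u|+1)$. By (1) and (4), $Er(a_1\dots a_m)\le C(m+1)$. Therefore
$$P\big(\iota(a_1\dots a_m)\ge s\big)\le C(m+1)^3e^{-s}.\tag{12}$$

**Lemma 7.** For some $\delta\in(0,\kappa/2)$, the $n$-step words with $\iota(a(\omega))>(\kappa/2-\delta)S(\omega)$ have mass at most $Ce^{-cn}$. The same holds for $b(\omega)$.

*Proof.* By the subadditive ergodic theorem, $S/n\to s_*$ and $\iota(a(\omega))/n\to\iota_*\ge0$, $Q$-almost surely. By symmetry, $\iota(b(\omega))/n$ has the same limit.

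Consider the event that $S\le(s_*+\epsilon)n$, $|\omega|\le Cn$, and both values of $\iota$ are at least $(\iota_*-\epsilon)n$. Its $Q$-probability tends to one. By (8), Lemma 1 and (12), this probability is at most
$$Cn^C\exp\big[\kappa(s_*+\epsilon)n/2-cn-(\iota_*-\epsilon)n\big].$$
Hence $\iota_*<\kappa s_*/2$.

For small $\delta$, the subadditive function $\Xi(\omega)=\iota(a(\omega))-(\kappa/2-\delta)S(\omega)$ thus has $\Xi/n\to-c_1<0$. This also holds in mass, by the remark after (8). Since $|\Xi|\le C|\omega|$, Lemma 4 and (4) give
$$\limsup_k\sum_{k\text{ steps}}q(\omega)e^{\theta\Xi(\omega)/k}\le Ce^{-\theta c_1}.$$
Choose $\theta$ and then $k$ so that the sum is below one. The weight $qe^{\theta\Xi/k}$ is submultiplicative, which proves the claim. ∎

### D. Free-energy distribution

*Proof of Theorem 2.* Put $t=(2/\kappa)\log L$.

*Step 1: reduction to boxes.* Let $Y_z$ be the total weight of alignments starting at $z$. Marking one of them and summing (7) over unit intervals of $S$ gives, for every $y>0$,
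$$E\min(Y_z,y)\le C\sum_\omega q(\omega)G(\omega)^{1-\kappa}\min\{1,y/G(\omega)\}\le Cy^{1-\kappa}.\tag{13}$$

By (1) with $\theta=\kappa/2$, alignments longer than $R=(\log L)^{3/2}$ have total weight $o(1)$ in probability. Shorter alignments that are not contained in a complete box start at one of $o(L^2)$ points. By (13), they contribute $o(e^t)$.

Also by (13), the boxes with $Z_B\le\epsilon e^t$ contribute at most $C\epsilon^{1-\kappa}e^t$ in mean, and
$$P(Z_B>ye^t)\le C\ell^2L^{-2}y^{-\kappa}.$$
It remains to find the limit of the point process $\{e^{-t}Z_B\}$ on $(0,\infty)$.

*Step 2: the intensity.* Let $\varphi$ be continuous with compact support in $(0,\infty)$, and put $\tilde\varphi(s)=e^{-\kappa s}\varphi(e^s)$. Mark a Gibbs sample in $B$, with starting point $z$ and word $\omega$. With $\Theta=Z_B/G(\omega)\ge c$,
$$e^{\kappa t}E\varphi(e^{-t}Z_B)=\sum_{z\in B}\sum_\omega q(\omega)\,E\big[\eta(a_{z_1},b_{z_2})\,\Theta^{\kappa-1}\tilde\varphi(S(\omega)+\log\Theta-t)\big].\tag{14}$$
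The inner expectation is over the letters outside $\omega$, and $\omega$ must fit in $B$.

That expectation is at most $Ce^{-(1-\kappa)(t-S(\omega))}\mathbf 1\{S(\omega)\le t+C\}$. By (7), we may restrict to $|S(\omega)-t|\le M$, with an error per starting point that vanishes as $M\to\infty$. By (4) and $S(\omega)\le C|\omega|$, we may also assume that $\omega$ has at least $ct$ steps and length at most $Ct$. Starting points within distance $R$ of the boundary are negligible.

Let $X_0$ be the weight of alignments in $B$ that avoid all marked points. By (6) and Lemma 2,
$$\sum_\omega q(\omega)\,E\big(X_0/G(\omega)\big)^{\kappa/2}\le C\ell^Ce^{-ct}\to0.\tag{15}$$
Classify every other alignment by its first and last marked points $z_i,z_j$. This gives
$$\Theta-\frac{X_0}{G(\omega)}=\sum_{i\le j}A_iB_j\,\frac{G(z_i,z_j)}{G(z_0,z_n)}.\tag{16}$$
Here $A_i$ is the weight of alignments ending at $z_i$ that contain no earlier marked point. Similarly, $B_j$ is the weight of paths from $z_j$ that contain no later marked point.

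Each term of (16) is at most $\hat A_i\hat B_j$, where $\hat A_i=A_i/G(z_0,z_i)$ and $\hat B_j=B_j/G(z_j,z_n)$. The variable $\hat A_i$ depends only on the first $i$ steps and on the letters before $\omega$. By (6), Lemma 2 and (7), the mass of $\hat A_i^{\kappa/2}$ is at most $C_Me^{-ci}$. The analogous bound for $\hat B_j$ is $C_Me^{-c(n-j)}$. The same estimate lets us remove the restriction to $B$ from $A_i$ and $B_j$.

So $\Theta$ is tight, and only terms with $i$ and $n-j$ bounded matter. Expand the ratio in (16) in windows and discard the long ones, using Lemma 3 and (7). This approximates $\Theta$ in mass, uniformly in $t$, by a function of the first and last $k$ steps and of independent outside letters.

Lemma 6 now applies to (14). We obtain
$$\ell^{-2}e^{\kappa t}E\varphi(e^{-t}Z_B)\to\nu(\varphi)$$
for a locally finite measure $\nu$. The argument allows any fixed shift of $t$, so $\nu$ is homogeneous of degree $-\kappa$. That is, $\nu(y,\infty)=Ky^{-\kappa}$.

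By Lemma 4 and (4), the words with $0\le S\le s$ have mass at least $cs$ for large $s$. Together with tightness of $\Theta$, this gives $K>0$.

*Step 3: Poisson approximation.* Call $B$ *good* if both words along its sides have $\iota\le(\kappa/2-\delta/3)t$. Each such word consists of a word of $\omega$ and two independent outer parts. By Lemma 7, (12) and subadditivity, boxes that are not good contribute $o(\ell^2)$ to (14).

If $B$ is good and another box $B'$ has the same columns, then
$$P(Z_{B'}>\epsilon e^t\mid a)\le C\epsilon^{-\kappa}e^{-\kappa t}\ell^3e^{(\kappa/2-\delta/3)t}=o(1/L).\tag{17}$$
The same bound holds for a box with the same rows.

Let $I_B$ indicate that $B$ is good and that $e^{-t}Z_B$ lies in a given finite union of compact intervals. It is independent of the family of indicators outside its row and column of boxes. By the Chen–Stein bound [20], $\sum_BI_B$ is within total variation distance $2(b_1+b_2)$ of a Poisson variable with the same mean. Here $b_1=\sum EI_BEI_{B'}$ runs over pairs in a common row or column, including $B=B'$. The sum $b_2=\sum EI_BI_{B'}$ runs over such pairs with $B\ne B'$.

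Step 1 gives $b_1=O(\ell/L)$, and (17) gives $b_2=o(1)$. So $\{e^{-t}Z_B\}$ converges to the Poisson process with intensity $\nu$.

*Step 4: conclusion.* By Step 1, $e^{-t}Z_L$ converges jointly with this process to the sum of its points. That sum has the stated Laplace transform. Its ranked, normalized points have law $\mathrm{PD}(\kappa,0)$, for which the expected sum of squares is $1-\kappa$ [21]. This proves parts 1 and 2.

The bounds on the number of pairs were obtained in Step 2. Samples from different boxes share no pair. By (15), two samples from the same box of weight comparable to $e^t$ share a pair with probability tending to one. This proves part 3. ∎

## IV. Summary

Under (H1) and (H2), finite-temperature local alignment has three regimes. The free energy is extensive in the linear phase. Beyond the explicit line (2), it equals $2T\log L$ plus a constant, up to $o(1)$, and sampled alignments have bounded length. Between the two lines it equals $(2/\lambda)\log L$ plus a log-stable variable, and a few islands carry almost all of the Gibbs weight.

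The log-stable law has the same exponential right tail as a Gumbel law. It differs from it in variance by a relative amount $\kappa^2$. This is consistent with the good Gumbel fits of [12], although the Gumbel form is never the limit for $T>0$ in the range covered here.

The theorems do not address the two boundary lines themselves, and in particular say nothing about the critical exponents at $\alpha_c(T)$. The frozen phase at temperatures where (H2) fails also remains open. The exponent $\kappa$ and the constant $K$ are characterized by limits and are not given in closed form.
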